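\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage[onehalfspacing]{setspace}
\usepackage{amsmath}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Whataboutism: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eliaz and Spiegler (2026) find all the equilibria of a psychological game in which an offender can answer his critics by recalling an offense that their own camp tolerated. We give a shorter proof of their characterization. Wherever the probability that this answer fails is positive, we compare it with an explicit candidate value. In equilibrium, the largest discrepancy is at most a proper fraction of itself, so it is zero. This one inequality replaces the symmetry argument, the two auxiliary lemmas and the backward induction of the original proof. The identity behind it also identifies the dynamically stable equilibrium.
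\end{abstract}

\section{Introduction}

A political camp that lets its members' insults pass hands its opponents an excuse. When it later complains about their conduct, they can ask: ``What about you?'' The excuse makes offending cheaper for them, so they police themselves less, and this supplies the first camp with excuses of its own.

Eliaz and Spiegler (2026, henceforth ES) model this feedback as a psychological game in the sense of Geanakoplos et al. (1989). States of the world differ in their sensitivity to offensive speech. An agent who is condemned by the rival camp may look for a precedent in any state that is at least as sensitive as the current one. The main result of ES (their Proposition 2) is that every equilibrium is stationary, symmetric across camps, and described by a sensitivity threshold. Below the threshold nobody shows restraint. From the threshold upward, restraint is given by a closed formula.

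The difficulty is that the choice of precedent ties all the states together. ES, whose proof is the only earlier one we know, untie them one sensitivity level at a time. Their first lemma determines the sign of an auxiliary function. Their second shows that a truncated pair of equations has only symmetric solutions, and finds these by a case analysis. An induction, starting from the most sensitive level, then feeds each level's solution into the equations for the next.

We treat all states at once. Our unknown is the probability $z$ that a rebuttal fails. Each state has an index $\theta$, and the failure rate of the precedents that the state generates is a \textit{weighted average} of its own $z$ and $\theta$. The weight on $\theta$ is positive whenever $z$ is. Averaging therefore shrinks the gap between $z$ and $\theta$, while choosing the best precedent cannot enlarge the largest gap. Hence there is no gap wherever $z>0$. Symmetry and the choice of precedent can then be read off the solution.

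The ingredients have clear antecedents. The equilibrium equations are those of ES after a change of variables, and ES also observe that a breakdown of restraint spreads to less sensitive states. Bounding a largest discrepancy by a fraction of itself is the standard uniqueness argument for discounted dynamic programs and stochastic games (Shapley (1953), Denardo (1967)). The averaging map has the form introduced by Beverton and Holt (1957), whose attraction to its positive fixed point is classical in population dynamics. Our contribution is to see that these ideas solve the coupled system directly, even though it has multiple solutions. The proofs below rely on no outside result.

\section{A Model}

We restate the game of ES. There are two \textit{camps}, $i=1,2$, each a continuum of agents, and $-i$ denotes the camp opposed to $i$. The set of \textit{states} is $S=\{s_i^m : i=1,2;\ m=1,\ldots,n\}$, where $m$ is the state's \textit{level} of sensitivity. In state $s_i^m$, we call the members of camp $i$ \textit{insiders} and the others \textit{outsiders}. The parameters satisfy
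\[
1<g_n<\cdots<g_1<2,\qquad 1<b_1<\cdots<b_n<2,\qquad 0<\lambda<\tfrac12 .
\]
Write $q_m=\lambda b_m\in(0,1)$. When a quantity is indexed by levels, a state in the subscript stands for its level.

A state $s$ is drawn uniformly and announced. Randomly selected agents then move in sequence, each taking a public action $a\in\{0,1\}$. The first mover is an insider, and each later mover is an insider or an outsider with equal probability. For the first mover, $a=1$ is an offensive speech act and $a=0$ is restraint. For later movers, $a=1$ is support and $a=0$ is condemnation. The first $a=0$ ends the game. An outsider plays $a=0$ with the exogenous probability $q_s$, so play ends almost surely. An insider moves after privately learning his valuation $v\sim U[0,g_s]$, drawn independently of everything else. A profile $\sigma$ specifies the insiders' actions for every history and valuation.

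An insider gets $0$ from $a=0$. From $a=1$ he gets $v$, less a penalty of $1$ if the next mover condemns him. The penalty is waived if that mover is an outsider and the insider's \textit{rebuttal} succeeds. To mount a rebuttal in state $s$, he targets a state $t$ in the eligible set $E(s)$, where
\[
E(s_i^m)=\{s_{-i}^{m'} : m'\geq m\}.
\]
A play path of state $t$ is then sampled from the distribution induced by $\sigma$. The rebuttal succeeds if this path is ended by an outsider of state $t$. Let $\alpha_\sigma(t)$ be the probability of this event. With an optimal target, the rebuttal fails with probability
\begin{equation}
\mu_s(\sigma)=\min_{t\in E(s)}\bigl(1-\alpha_\sigma(t)\bigr). \label{mu}
\end{equation}

Consider an insider who moves at history $h$ in state $s$. Let $\beta_\sigma(h)$ be the probability that, if he plays $a=1$ and is followed by an insider, the latter plays $a=0$. His expected payoff from $a=1$ is
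\begin{equation}
v-\tfrac12\beta_\sigma(h)-\tfrac12 q_s\,\mu_s(\sigma). \label{payoff}
\end{equation}
As in ES, an indifferent agent plays $a=1$.

\begin{definition}
A profile $\sigma$ is a Psychological Subgame Perfect Equilibrium (PSPE) if, at every history at which an insider moves, he plays $a=1$ exactly when (\ref{payoff}) is non-negative.
\end{definition}

\section{A Benchmark}

Fix a state, drop its subscript, and suppose that rebuttals fail with an \textit{exogenous} probability $z\in[0,1]$, which replaces $\mu_s(\sigma)$ in (\ref{payoff}). The benchmark of ES is the case $z=1$. Define
\[
\gamma=2g-1>1,\qquad c=\frac{q}{\gamma}\in(0,1),\qquad \theta=1+q-\gamma<1 .
\]

\begin{proposition}
\label{benchmark}
The benchmark game has exactly one equilibrium. At every history, an insider plays $a=1$ if and only if $v\geq gcz$. The probability that an insider ends the game is
\[
F(z)=\frac{(1+q)z}{\gamma+z}.
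\]
\end{proposition}

\noindent\textbf{Proof.} By (\ref{payoff}), the best reply at $h$ has the cutoff $\frac12(\beta_\sigma(h)+qz)$, which lies in $[0,g)$. The equilibria are therefore the cutoff profiles in which the probability $x(h)$ of $a=0$ satisfies $2gx(h)=\beta_\sigma(h)+qz$. Since $q=(2g-1)c$, this condition reads
\[
2g\bigl(x(h)-cz\bigr)=\beta_\sigma(h)-cz\qquad\text{for every }h.
\]
The constant $x\equiv cz$ satisfies it. For any solution, $\beta_\sigma(h)$ is an average of values of $x$, so $d=\sup_h|x(h)-cz|\leq1$ obeys $2gd\leq d$. Thus $d=0$.

The first mover offends with probability $1-cz$. Each later stage is ended by an outsider with probability $q/2$ and by an insider with probability $cz/2$. So an insider ends the game with probability
\[
1-(1-cz)\frac{q}{q+cz}=\frac{(1+q)cz}{q+cz}=F(z).\qquad\blacksquare
\]

Note that $F(0)=0$. Moreover, since $1+q=\gamma+\theta$,
\begin{equation}
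F(z)-\theta=\frac{\gamma}{\gamma+z}\,(z-\theta)\qquad\text{for every }z\geq0. \label{key}
\end{equation}
This is the averaging property described in the Introduction.

\section{Analysis: Whataboutism}

We now restore the subscripts and make the failure probabilities endogenous. The number $\mu_s(\sigma)$ is the same at all histories of state $s$. Hence, $\sigma$ is a PSPE if and only if, in each state $s$, it is the benchmark equilibrium for $z_s=\mu_s(\sigma)$. When every state $t$ follows its benchmark equilibrium for some $z_t$, Proposition \ref{benchmark} gives $1-\alpha_\sigma(t)=F_t(z_t)$. By (\ref{mu}), \textit{the PSPE are therefore exactly the profiles with history-independent cutoffs $g_sc_sz_s$, where $z\in[0,1]^S$ solves}
\begin{equation}
z_s=\min_{t\in E(s)}F_t(z_t)\qquad\text{for every }s\in S. \label{system}
\end{equation}

\subsection{The Main Result}

The index $\theta_m=\lambda b_m-2g_m+2$ is strictly increasing in $m$. Let $M$ be the first level with $\theta_m\geq0$, and set $M=n+1$ if there is none.

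\begin{proposition}[Eliaz and Spiegler]
\label{main}
Each $m^*\in\{M,\ldots,n+1\}$ gives rise to a PSPE in which: (i) at levels $m<m^*$, insiders always play $a=1$; (ii) at levels $m\geq m^*$, an insider plays $a=1$ if and only if $v\geq c_m\theta_mg_m$; and (iii) a rebuttal in state $s_i^m$ optimally targets $s_{-i}^m$. Every PSPE is one of these profiles.
\end{proposition}

\noindent\textbf{Proof.} We show that the solutions of (\ref{system}) are exactly the vectors
\begin{equation}
z_{s_1^m}=z_{s_2^m}=
\begin{cases}
0 & \text{if } m<m^*,\\
\theta_m & \text{if } m\geq m^*,
\end{cases}
\qquad m^*\in\{M,\ldots,n+1\}, \label{solutions}
\end{equation}
and that the minimum for $s_i^m$ is attained at $s_{-i}^m$.\medskip

\noindent\textbf{Step 1.} \textit{Each vector (\ref{solutions}) is a solution, and (iii) holds.}

\noindent Since $m^*\geq M$, the entries lie in $[0,1]$ and are non-decreasing in the level. Since $F_t$ fixes $0$ and, when $\theta_t\geq0$, also $\theta_t$, we have $F_t(z_t)=z_t$ for every $t$. The minimum in (\ref{system}) for $s=s_i^m$ is thus attained at $s_{-i}^m$, where it equals $z_s$. $\square$\medskip

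Now take any solution $z$, and let $P=\{s : z_s>0\}$. If $P$ is empty, $z$ is given by (\ref{solutions}) with $m^*=n+1$. Assume it is not, and let $m^*$ be the lowest level of a state in $P$.\medskip

\noindent\textbf{Step 2.} \textit{$P$ consists of all the states of level $m^*$ or higher.}

\noindent If $s\in P$ and $t\in E(s)$, then $F_t(z_t)\geq z_s>0$, so $z_t>0$. That is, $E(s)\subseteq P$. Apply this to a state $s_i^{m^*}\in P$, and then to $s_{-i}^{m^*}$. $\square$\medskip

\noindent\textbf{Step 3.} \textit{$z_s=\theta_s$ for every $s\in P$.}

\noindent Choose $s\in P$ with the largest gap $D=|z_s-\theta_s|$. As $\theta$ increases with the level, $\theta_s=\min_{t\in E(s)}\theta_t$. The minima of two finite lists differ by at most the largest difference between corresponding entries. Hence, by (\ref{system}), (\ref{key}) and $E(s)\subseteq P$,
\[
D=\Bigl|\min_{t\in E(s)}F_t(z_t)-\min_{t\in E(s)}\theta_t\Bigr|
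\leq\max_{t\in E(s)}\bigl|F_t(z_t)-\theta_t\bigr|
\leq D\cdot\max_{t\in P}\frac{\gamma_t}{\gamma_t+z_t}.
\]
The last maximum is below $1$, so $D=0$. $\square$\medskip

In particular $\theta_{m^*}>0$, so $m^*\geq M$ and $z$ has the form (\ref{solutions}). $\blacksquare$\bigskip

The proof shows where multiplicity comes from. The factor $\gamma_t/(\gamma_t+z_t)$ equals $1$ only at $z_t=0$, so a state can stay away from $\theta_t$ only if restraint there disappears altogether.

It also shows when the optimal target is unique. In equilibrium, targeting $t$ fails with probability $z_t$. At levels $m\geq m^*$, the state $s_{-i}^m$ is therefore the only optimal target. At lower levels, every eligible state with $z_t=0$ guarantees success. Such ties affect neither actions nor payoffs.

\subsection{Dynamic Stability}

ES go on to select among the equilibria (their Proposition 3), and this result also follows from (\ref{key}). Suppose that in both states of level $m$, a fraction $x$ of insiders play $a=0$. The response map of ES is
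\[
B_m(x)=c_m\,\frac{(1+q_m)x}{q_m+x},\qquad\text{so that}\qquad B_m(c_mz)=c_mF_m(z).
\]

\begin{definition}
A PSPE in which insiders at level $m$ play $a=0$ with probability $x_m$ is dynamically stable if, for every $m$, $|B_m(x)-x_m|<|x-x_m|$ for all $x\in[0,1]\setminus\{x_m\}$ sufficiently close to $x_m$.\footnote{In the notation of ES, $B_m(x)=c_m\phi_m(x)$. Their displayed definition has $\phi_m(c_mx)$ instead. We use the map that appears in their explanation of the criterion and on which their proof rests.}
\end{definition}

\begin{proposition}[Eliaz and Spiegler]
The profile with $m^*=M$ is the only dynamically stable PSPE.
\end{proposition}

\noindent\textbf{Proof.} Write $x=c_mz$ with $z>0$, and consider the ratio $|B_m(x)-x_m|/|x-x_m|$. If $x_m=c_m\theta_m>0$, then by (\ref{key}) the ratio is $\gamma_m/(\gamma_m+z)<1$. If $x_m=0$, it is $F_m(z)/z=(\gamma_m+\theta_m)/(\gamma_m+z)$, which is below $1$ for all small $z>0$ if and only if $\theta_m\leq0$. A PSPE is thus stable exactly when $x_m=c_m\max\{0,\theta_m\}$ for every $m$. This is the profile with $m^*=M$. $\blacksquare$

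\section{Conclusion}

The equilibrium characterization of ES rests on two facts. Play in a state pulls the failure rate of rebuttals toward that state's index $\theta$, and each state's index is the smallest among those of the states it may cite. Step 3 uses the ordering of the states and the symmetry of the camps only through the second fact. Consequently, for any finite set of states and any non-empty eligible sets with $\theta_s=\min_{t\in E(s)}\theta_t$, the same argument shows that equilibrium restraint in state $s$ is either $0$ or $c_s\theta_s$. The linear ranking of sensitivity is what turns this dichotomy into a threshold.

\end{document}
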